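# A short proof of the Ishida–Kasuya theorem on double-sided torus actions on SU(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida and Kasuya proved that, under a cone condition on the weights, the orbits of a double-sided action of a 2-torus on $SU(3)$ form a transverse Kähler holomorphic foliation, and the quotient is a Kähler orbifold. We prove this by writing the complex structure and the transverse Kähler form directly on the group. The cone condition is used once, to fix the signs in Cramer's rule. The proof needs no ambient Kähler manifold, moment level set or deformation argument, and it extends to all even-dimensional compact connected semisimple groups.

## 1. Introduction

### The theorem

Let $G=SU(3)$ and let $T$ be its diagonal torus. The group $T\times T$ acts on $G$ by $(s,t)\cdot g=sgt^{-1}$. Let $\rho_L,\rho_R\colon (S^1)^2\to T$ be homomorphisms,
$$
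\rho_L(t)=\operatorname{diag}(t^{w_1^L},t^{w_2^L},t^{w_3^L}),\qquad
\rho_R(t)=\operatorname{diag}(t^{w_1^R},t^{w_2^R},t^{w_3^R}),
$$
where $w_j^L,w_j^R\in\mathbb Z^2$ and $t^{(m,n)}=t_1^mt_2^n$. Put $S=(\rho_L,\rho_R)((S^1)^2)\subset T\times T$ and
$$
A_j=w_j^L-w_1^R,\qquad B_j=-w_j^L+w_3^R,\qquad C=-w_1^R+w_3^R .
$$
We write $\operatorname{cone}(\cdots)$ for the set of nonnegative linear combinations.

A holomorphic foliation of a complex manifold $(M,J)$ is *transverse Kähler* if there is a closed, real, $J$-invariant 2-form $\omega$ with $\omega(Y,JY)\ge0$ for all $Y$, where equality holds exactly when $Y$ is tangent to the leaves. (For the sign convention of [IK], replace $\omega$ by $-\omega$.)

**Theorem 1** (Ishida–Kasuya [IK, Theorem 1.1]). *Assume that for all $j,k\in\{1,2,3\}$,*
$$
C\in\operatorname{cone}(A_j,B_k),\qquad C\notin\operatorname{cone}(A_j,A_k)\cup\operatorname{cone}(B_j,B_k).\tag{$\star$}
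$$
*Then:*

1. *$G$ has a $T\times T$-invariant complex structure for which the $S$-orbits form a transverse Kähler holomorphic foliation.*
2. *$G/S$ has a $(T\times T)/S$-invariant Kähler orbifold structure.*

### Previous work

When $\rho_L$ is trivial the result is classical. One obtains the left-invariant complex structures of Samelson [Sa] and Wang [Wa], and the quotient is the flag manifold. Loeb, Manjarín and Nicolau [LMN] constructed non-invariant complex structures on compact semisimple groups from abelian actions that satisfy a transversality condition.

To our knowledge, the only proof of Theorem 1 in the literature is the original one. It has four stages.

- Complex and transverse Kähler structures are constructed on regular levels of moment maps, using an auxiliary holomorphic foliation of the ambient Kähler manifold [IK, §2].
- With $U$ maximal unipotent, $SL(3,\mathbb C)/U$ is identified with an open subset of a quadric in $\mathbb C^6$, and $SU(3)$ with a moment level in it [IK, §3].
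- The moment level belonging to the given weights is shown to be nonempty, regular and compact [IK, §4].
- The weights are deformed to one-sided weights while preserving $(\star)$, and an equivariant Ehresmann lemma identifies the two levels [IK, §4].

Hashimoto, Ishida and Kasuya [HIK] build on Theorem 1. Using the Hilbert–Mumford criterion and Luna's slice theorem, they identify the orbifold with a projective GIT quotient.

### What is new

We prove Theorem 1 without any of these four stages. The key observation is that two diagonal entries $\alpha,\beta$ of $g^{-1}dg$, suitably normalized and evaluated on the generators of the action, give a convex combination $a$ of the $A_j$ and a convex combination $b$ of the $B_j$. Condition $(\star)$ implies that $a,b$ is a basis and that $C=pa+qb$ with $p,q>0$. The first fact gives the complex structure. The second makes
$$
\omega=d(p\alpha+q\beta)
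$$
a transverse Kähler form.

Two known ideas guide the proof. Extending the root-space complex structure across torus directions goes back to [Sa, Wa]. Obtaining a Kähler form by differentiating one component of the connection form of a torus action transverse to a CR structure is the Levi–Kähler quotient of Apostolov, Calderbank, Gauduchon and Legendre [ACGL]. Our contribution is to see that $(\star)$ makes these constructions work for the fixed left-invariant CR structure of $SU(3)$. We use no result of these papers, or of [IK] or [HIK].

Section 2 is the whole proof. Besides basic calculus on manifolds, it uses the slice theorem for compact group actions, which supplies the orbifold charts of $G/S$. It also uses the usual integrability criterion: an almost complex structure whose $(1,0)$-bundle is involutive is a complex structure [NN].

Sections 3 and 4 are optional. Section 3 gives explicit holomorphic coordinates, so that even the integrability criterion can be avoided. Section 4 extends the theorem to other groups; it is remarked in [IK] that the original construction may not generalize.

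## 2. Proof of Theorem 1

### Step 1. Cramer's rule

For $g=(g_{jk})\in G$ put
$$
a(g)=\sum_j|g_{j1}|^2A_j,\qquad b(g)=\sum_j|g_{j3}|^2B_j .
$$
These functions are $T\times T$-invariant. They are convex combinations, since the columns of $g$ are unit vectors.

By $(\star)$, the vector $C$ lies in $\operatorname{cone}(A_j,B_k)$ but not in $\operatorname{cone}(A_j)\cup\operatorname{cone}(B_k)$. These two sets would coincide if $A_j,B_k$ were linearly dependent. So $A_j,B_k$ is a basis, and $C=xA_j+yB_k$ with $x,y>0$. Hence
$$
\det(A_j,B_k),\qquad \det(A_j,C),\qquad \det(C,B_k)
$$
are nonzero and have the same sign. The second does not involve $k$ and the third does not involve $j$, so this sign is the same for all $j,k$. By bilinearity, $\det(a,b)$, $\det(a,C)$ and $\det(C,b)$ have this sign too.

Thus $a(g),b(g)$ is a basis of $\mathbb R^2$ for every $g$, and
$$
C=pa+qb,\qquad p=\frac{\det(C,b)}{\det(a,b)}>0,\qquad q=\frac{\det(a,C)}{\det(a,b)}>0. \tag{1}
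$$
The functions $p,q$ are smooth and $T\times T$-invariant.

### Step 2. The almost complex structure

Let $\theta=g^{-1}dg=(\theta_{jk})$ be the Maurer–Cartan form. It is traceless and satisfies $\theta_{kj}=-\overline{\theta_{jk}}$ and $d\theta=-\theta\wedge\theta$. Define two real 1-forms and a distribution by
$$
\alpha=-i\theta_{11},\qquad \beta=i\theta_{33},\qquad H=\ker\alpha\cap\ker\beta .
$$
Then $H$ consists of the vectors on which $\theta$ has zero diagonal. So $(\theta_{21},\theta_{31},\theta_{32})$ identifies each $H_g$ with $\mathbb C^3$. Let $J$ act on $H$ as multiplication by $i$ under this identification.

An element $(s,t)\in T\times T$ pulls $\theta$ back to $t\theta t^{-1}$. This fixes the diagonal entries and multiplies each other entry by a constant. Hence $\alpha$, $\beta$, $H$ and $J|_H$ are $T\times T$-invariant.

For $v\in\mathbb R^2$, let $X_v$ be the vector field on $G$ generated by the one-parameter subgroup $(e^{i\tau v_1},e^{i\tau v_2})$ of $(S^1)^2$. Then $X_v(g)=i(D_Lg-gD_R)$, where $D_L=\operatorname{diag}(\langle w_j^L,v\rangle)$ and $D_R=\operatorname{diag}(\langle w_j^R,v\rangle)$. So $\theta(X_v)=i(g^{-1}D_Lg-D_R)$, whose $k$-th diagonal entry is $i\sum_j|g_{jk}|^2\langle w_j^L-w_k^R,v\rangle$. Taking $k=1,3$ gives
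$$
\alpha(X_v)=\langle a,v\rangle,\qquad \beta(X_v)=\langle b,v\rangle. \tag{2}
$$

Since $a,b$ is a basis, $X_v(g)\notin H_g$ whenever $v\neq0$. Let $X_1,X_2$ be the fields belonging to the standard basis of $\mathbb R^2$. It follows that the action is locally free and
$$
TG=H\oplus V,\qquad V=\mathbb RX_1\oplus\mathbb RX_2 .
$$
Extend $J$ to $TG$ by $JX_1=X_2$ and $JX_2=-X_1$. The group $T\times T$ is abelian, so it preserves $X_1$ and $X_2$, and therefore $J$.

### Step 3. Integrability

The $(1,0)$-bundle of $J$ is $H^{1,0}\oplus\mathbb CZ$, where $Z=X_1-iX_2$. Here $H^{1,0}\subset H\otimes\mathbb C$ is the common kernel of $\overline{\theta_{21}},\overline{\theta_{31}},\overline{\theta_{32}}$, that is, of $\theta_{12},\theta_{13},\theta_{23}$. So $H^{1,0}$ is spanned by the left-invariant complex vector fields given by strictly lower triangular matrices. These matrices form a Lie subalgebra of $\mathfrak{sl}(3,\mathbb C)$, so $H^{1,0}$ is involutive.

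The flows of $X_1$ and $X_2$ preserve $H^{1,0}$, so bracketing with $Z$ preserves its sections. Hence $H^{1,0}\oplus\mathbb CZ$ is involutive, and $J$ is a complex structure.

Since the flow of $X_1$ preserves $J$, the field $Z=X_1-iJX_1$ is holomorphic. It has no zeros, so it defines a holomorphic foliation. The tangent bundle of this foliation is $V$, so its leaves are the $S$-orbits.

### Step 4. The transverse Kähler form

Put
$$
\eta=p\alpha+q\beta,\qquad \omega=d\eta .
$$
Both forms are $T\times T$-invariant, and $\omega$ is closed. By (1) and (2), the function $\eta(X_v)=\langle C,v\rangle$ is constant. Cartan's formula gives
$$
\iota_{X_v}\omega=\mathcal L_{X_v}\eta-d\big(\eta(X_v)\big)=0 .
$$
Thus $V\subset\ker\omega$.

Write $\sigma_{jk}=i\,\theta_{jk}\wedge\overline{\theta_{jk}}$. The equation $d\theta_{kk}=-\sum_j\theta_{kj}\wedge\theta_{jk}$ gives
$$
d\alpha=\sigma_{21}+\sigma_{31},\qquad d\beta=\sigma_{31}+\sigma_{32}.
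$$
The terms $dp\wedge\alpha$ and $dq\wedge\beta$ of $d\eta$ vanish on $H$, so
$$
\omega|_H=p\,\sigma_{21}+(p+q)\,\sigma_{31}+q\,\sigma_{32}.
$$
As $p,q>0$, this is a positive $(1,1)$-form on $H_g\cong\mathbb C^3$. The splitting $H\oplus V$ is $J$-invariant and $V\subset\ker\omega$. Hence $\omega$ is $J$-invariant, and $\omega(Y,JY)\ge0$ with equality exactly for $Y\in V$. This proves part 1.

### Step 5. The quotient

The compact group $S$ acts with finite stabilizers. By the slice theorem, $G/S$ is an orbifold with charts $D\to D/S_g\subset G/S$. Here $D$ is a small 6-dimensional disc through $g$, transverse to $V$ and invariant under the stabilizer $S_g$.

As a transversal of a holomorphic foliation, $D$ is a complex manifold. Its complex structure is the one induced by $J$ on $TD\cong(TG/V)|_D$. By Step 4, $\omega|_D$ is a Kähler form.

Changes of chart, including the action of $S_g$, are locally of the form $x\mapsto s(x)\cdot x$ with $s$ smooth and $S$-valued. Modulo $V$, the differential of such a map at $x$ equals that of the single group element $s(x)$. This element preserves $J$ and $\omega$, so the changes of chart are holomorphic isometries. Thus $G/S$ is a Kähler orbifold.

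Finally, $T\times T$ carries slices to slices and preserves $J$ and $\omega$. So $(T\times T)/S$ acts on $G/S$ by holomorphic isometries. This proves part 2. $\qquad\blacksquare$

**Remark.** Steps 1–4 do not use the integrality of the weights. They therefore also prove the version of part 1 for double-sided $\mathbb R^2$-actions noted in [IK, §4].

**Example.** The example in [IK, §5] has, up to a common factor 3,
$$
A_1=A_2=(1,0),\quad A_3=(2,-1),\quad B_1=B_2=(0,1),\quad B_3=(-1,2),\quad C=(1,1).
$$
Our transverse Kähler form is then
$$
\omega=d\left(\frac{(1+2|g_{33}|^2)\,\alpha+(1+2|g_{31}|^2)\,\beta}{1+|g_{31}|^2+|g_{33}|^2}\right).
$$

## 3. Explicit holomorphic coordinates

The following argument can replace Step 3. It uses only the inverse function theorem.

Put $z_j=g_{j1}$ and $u_j=\overline{g_{j3}}$. Then
$$
X_vz_j=i\langle A_j,v\rangle z_j,\qquad X_vu_j=i\langle B_j,v\rangle u_j,\qquad
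\sum_j\bar z_j\,dz_j=i\alpha,\qquad \sum_j\bar u_j\,du_j=i\beta. \tag{3}
$$
On $H$, the identity $dg=g\theta$ gives
$$
dz_j=g_{j2}\theta_{21}+g_{j3}\theta_{31},\qquad du_j=-\overline{g_{j1}}\,\theta_{31}-\overline{g_{j2}}\,\theta_{32}.
$$
So $(dz,du)\colon H_g\to\mathbb C^6$ is complex linear. It is injective because the columns of $g$ are independent.

Near a given point, choose $k,l$ with $z_ku_l\ne0$. Extend $\langle\,,\rangle$ complex bilinearly. Since $A_k,B_l$ is a basis, taking logarithms gives a smooth local $\mathbb C^2$-valued function $\zeta$ with
$$
z_k=e^{i\langle A_k,\zeta\rangle},\qquad u_l=e^{i\langle B_l,\zeta\rangle}.
$$
Its differential is complex linear on $H$, and $X_v\zeta=v$ by (3). Define
$$
f_0=\zeta_1+i\zeta_2,\qquad
F=\big(z_je^{-i\langle A_j,\zeta\rangle},\ u_je^{-i\langle B_j,\zeta\rangle}\big)_{j=1,2,3}.
$$
Then $X_1f_0=1$, $X_2f_0=i$ and $X_vF=0$. Hence $df_0$ and $dF$ are complex linear on $V$ as well as on $H$.

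Suppose that $Y\in H$ and $dF(Y)=0$, and put $c=d\zeta(Y)$. Then $dz_j(Y)=i\langle A_j,c\rangle z_j$ and $du_j(Y)=i\langle B_j,c\rangle u_j$. Since $\alpha(Y)=\beta(Y)=0$, the last two identities in (3) give $\langle a,c\rangle=\langle b,c\rangle=0$. So $c=0$, and then $Y=0$ by the injectivity of $(dz,du)$.

Thus $dF$ has kernel $V$ and complex rank 3. Choose three components $f_1,f_2,f_3$ of $F$ whose differentials are independent over $\mathbb C$ at the given point. Then $(f_0,f_1,f_2,f_3)$ is a local chart with complex linear differential, and the leaves in it are the level sets of $(f_1,f_2,f_3)$. Transition maps between these charts have complex linear differentials, so they are holomorphic. This proves again that $J$ is a complex structure and that the foliation is holomorphic.

## 4. Other compact groups

Now let $G$ be a compact connected semisimple Lie group of even rank $r$, or equivalently of even dimension. Let $T$ be a maximal torus and $W$ the Weyl group. Fix an invariant inner product $(\,,)$ on $\mathfrak g$ and a system of positive roots. Regard the fundamental weights $\varpi_1,\dots,\varpi_r$ as elements of $\mathfrak t$.

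Let $\rho_L,\rho_R\colon(S^1)^r\to T$ be homomorphisms, and let $S$ be the image of $(\rho_L,\rho_R)$. Denote their derivatives by $L,R\colon\mathbb R^r\to\mathfrak t\subset\mathfrak g$, with adjoints $L^*,R^*\colon\mathfrak g\to\mathbb R^r$. Define finite sets
$$
\mathcal A_k=\{L^*(w\varpi_k)-R^*\varpi_k : w\in W\},\qquad k=1,\dots,r .
$$

**Theorem 2.** *Suppose that some $C\in\mathbb R^r$ lies in the interior of $\operatorname{cone}(c_1,\dots,c_r)$ for every choice of $c_k\in\mathcal A_k$. Then both conclusions of Theorem 1 hold for $G$ and $S$.*

For $SU(3)$ we have $\mathcal A_1=\{A_1,A_2,A_3\}$ and $\mathcal A_2=\{B_1,B_2,B_3\}$, so this contains Theorem 1.

*Proof.* We follow the steps of Section 2.

*Step 1.* The functions $a_k(g)=L^*(\operatorname{Ad}_g\varpi_k)-R^*\varpi_k$ are $T\times T$-invariant. Kostant's convexity theorem [Ko] says that, for $\xi\in\mathfrak t$, the orthogonal projection of $\operatorname{Ad}_G\xi$ to $\mathfrak t$ is the convex hull of $W\xi$. Since $L^*$ factors through this projection, $a_k(g)$ lies in the convex hull of $\mathcal A_k$.

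By hypothesis, $\det(c_1,\dots,c_r)$ is nonzero and keeps its sign when any one $c_k$ is replaced by $C$. So this sign does not depend on the choice of $c_k$, for any $k$. By multilinearity and Cramer's rule, $a_1,\dots,a_r$ is a basis at each point, and $C=\sum_kp_ka_k$ with smooth invariant functions $p_k>0$.

*Step 2.* Let $\theta$ be the left Maurer–Cartan form. The forms $\alpha_k=(\varpi_k,\theta)$ are $T\times T$-invariant, and $\theta$ identifies each fibre of $H=\bigcap_k\ker\alpha_k$ with $\mathfrak t^\perp$. From $\theta(X_v)=\operatorname{Ad}_g^{-1}Lv-Rv$ we get $\alpha_k(X_v)=\langle a_k,v\rangle$. Hence $TG=H\oplus V$, where $V$ has the frame $X_1,\dots,X_r$.

Decompose $\mathfrak t^\perp=\bigoplus_{\gamma>0}\mathfrak m_\gamma$ into orthogonal root planes. For $\xi\in\mathfrak t$, the map $\operatorname{ad}\xi$ acts on $\mathfrak m_\gamma$ as $\gamma(\xi)I$, where $I$ is a rotation by a right angle. Set $J=-I$ on $H$, and set $JX_{2m-1}=X_{2m}$ and $JX_{2m}=-X_{2m-1}$. Since $\operatorname{Ad}_T$ commutes with $I$, this structure is $T\times T$-invariant.

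*Step 3.* The bundle $H^{1,0}$ is the left translate of the sum of the negative root spaces, which is a subalgebra. The fields $Z_m=X_{2m-1}-iX_{2m}$ commute, and bracketing with them preserves sections of $H^{1,0}$. So $J$ is integrable. The $Z_m$ are commuting, pointwise independent holomorphic fields, so the orbit foliation is holomorphic.

*Step 4.* Put $\eta=\sum_kp_k\alpha_k$ and $\omega=d\eta$. Again $\eta$ is invariant and $\eta(X_v)=\langle C,v\rangle$, so $V\subset\ker\omega$. Let $\lambda=\sum_kp_k(g)\varpi_k$. For $x,y\in\mathfrak t^\perp\cong H_g$,
$$
\omega(x,y)=-(\lambda,[x,y])=-([\lambda,x],y)=\sum_{\gamma>0}\gamma(\lambda)\,(Jx_\gamma,y_\gamma).
$$
All $p_k$ are positive, so $\gamma(\lambda)>0$ for every positive root $\gamma$. Thus $\omega|_H$ is a positive $(1,1)$-form, which proves part 1.

*Step 5* is unchanged, with slices of dimension $\dim G-r$, and proves part 2. $\qquad\blacksquare$

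Every such $G$ has examples with $\rho_L$ nontrivial. Take any $\rho_L$, and any $\rho_R$ with finite kernel. For the pair $(\rho_L,\rho_R^{\,n})$, the set $\frac1n\mathcal A_k$ shrinks to the point $-R^*\varpi_k$ as $n\to\infty$. These $r$ points form a basis, so the hypothesis holds with $C=-\sum_kR^*\varpi_k$ for all large $n$.
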